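\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\GW}{\mathtt{GW}}
\newcommand{\IGW}{\mathtt{IGW}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\epsilon}
\begin{document}

\title{\bf Limit theorems and isoperimetry for horospheric
products of Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the horospheric product of two independent leafless
Galton--Watson trees with mean offspring numbers $m_1,m_2>1$; this is a
random Diestel--Leader graph. We show that the means determine the behavior
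of simple random walk on $G$. If $m_1=m_2$, the height of the walk satisfies
a quenched invariance principle, and the limiting variance is positive
exactly when both offspring laws have finite variance. If $m_1\neq m_2$ and
all moments are finite, the walk has a positive deterministic speed and $G$
carries nonconstant bounded harmonic functions. Isoperimetry is determined
by the supports instead: for laws of finite variance, $G$ has anchored
expansion if and only if the convex hulls of the two supports are disjoint.
This settles, for Galton--Watson trees, a problem of Kaimanovich and
Sobieczky. In the case of equal means we use a reversing measure for the
environment seen from the walker and a harmonic coordinate, whose variance
is bounded on both sides in terms of the population martingales of the trees.
\end{abstract}

\section{Introduction and statement of results}
\label{sec-intro}

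Let $\nu_1,\nu_2$ be offspring variables with values in $\{1,2,\ldots\}$ and
means $m_1,m_2\in(1,\infty)$, and let $\GW_i$ be the law of the
Galton--Watson tree generated by $\nu_i$. We give this tree an infinite
ancestry as follows. The root $o_i$ has a ray of ancestors. Each of them has
an independent number of offspring with the size-biased law
$kP(\nu_i=k)/m_i$, one offspring being on the ray. The root, and each
offspring of an ancestor that is not on the ray, starts an independent
$\GW_i$ tree. We call the resulting tree $\T_i$ and, as in \cite{PZ}, denote
its law by $\IGW_i$. A vertex $x$ has a parent $x^*$, a number $d_x$ of
offspring, and a level $h(x)$, defined by $h(o_i)=0$ and $h(x)=h(x^*)+1$.

Take $\T_1,\T_2$ independent, with joint law $\bP$. Their {\it horospheric
product} is the graph $G$ with vertex set
$$\{(x,y)\in\T_1\times\T_2:\ h(x)+h(y)=0\},$$
in which two vertices are adjacent when both pairs of coordinates are. The
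root of $G$ is $o=(o_1,o_2)$, and the {\it height} of $v=(x,y)$ is
$H(v)=h(x)$. Thus $v$ has $d_x$ neighbors above it and $d_y$ below it. Let
$\{X_n\}$ be simple random walk on $G$. We write $P_G^v$ for its quenched
law when $X_0=v$, and $\PP=\int P_G^o\,d\bP$ for the annealed law.

The following is known.
\begin{itemize}
\item If both trees are regular, $G$ is a Diestel--Leader graph \cite{DL}
and $H(X_n)$ is a sum of i.i.d.\ variables. The rate of escape and the
central limit theorem are treated by Bertacchi \cite{Be}.
\item If $\T_2$ is regular, the first coordinate of $X_n$ is the
$m_2$-biased walk on $\T_1$. For biased walks on Galton--Watson trees,
positive speed when $m_2<m_1$ is due to Lyons, Pemantle and Peres
\cite{LPP}. The quenched invariance principle when $m_2=m_1$ is due to Peres
and Zeitouni \cite{PZ} under exponential moments, and to A\"{\i}d\'ekon and
de Raph\'elis \cite{AR} under a second moment.
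\item Products of two random trees were studied by Kaimanovich and
Sobieczky. In \cite{KS1} they constructed an invariant measure for trees of
equal growth rate. In \cite{KS2} they described the Poisson boundary, given
a stationary measure, in terms of the drift of the height under that measure.
\end{itemize}
When both trees are random, neither coordinate of the walk is a Markov chain.
As far as we know, no central limit theorem was available in this case, and
for $m_1\ne m_2$ it was not known whether the walk has a speed on
$\bP$-almost every $G$.

We begin with equal means. Put
$$\eta_i=\frac{E[\nu_i(\nu_i-1)]}{m_i(m_i-1)}\in[1,\infty].$$

\begin{theorem}
\label{theo-clt}
Assume $m_1=m_2$. There is a constant $\sigma\geq0$ such that, for
$\bP$-almost every $G$, the processes
$\{H(X_{\lfloor nt\rfloor})/\sqrt n\}_{t\geq0}$ converge in law under
$P_G^o$ to $\sigma$ times a standard Brownian motion. Moreover,
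\begin{equation}
\label{eq-sigma}
\frac1{\eta_1\eta_2}\leq\sigma^2\leq\frac1{\max(\eta_1,\eta_2)}\,.
\end{equation}
In particular, $\sigma>0$ if and only if both $\nu_1$ and $\nu_2$ have finite
variance.
\end{theorem}

The two bounds coincide when one of the trees is regular. By
(\ref{eq-dist}) below, $\dist(o,X_n)$ is of order $\sqrt n$ whenever
$\sigma>0$. Any difference between the means makes the walk ballistic.

\begin{theorem}
\label{theo-speed}
Assume that $m_1>m_2$ and that $\nu_1,\nu_2$ have finite moments of all
orders. There is a constant $\mathtt v>0$ such that
$$\lim_{n\to\infty}\frac{H(X_n)}n=\lim_{n\to\infty}\frac{\dist(o,X_n)}n
=\mathtt v,\qquad\PP\mbox{-a.s.}$$
Under $\PP$, the processes
$\{(H(X_{\lfloor nt\rfloor})-\mathtt v nt)/\sqrt n\}_{t\ge0}$ converge in law
to a nondegenerate Brownian motion.
\end{theorem}

A graph is {\it Liouville} if all bounded harmonic functions on it are
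constant.

\begin{corollary}
\label{cor-liouville}
Assume that all moments of $\nu_1,\nu_2$ are finite. Then $G$ is almost
surely Liouville if $m_1=m_2$, and almost surely not Liouville otherwise.
\end{corollary}

For bounded offspring numbers, the first half of the corollary follows from
\cite{KS1,KS2}.

On a graph of bounded degree, a standard sufficient condition for positive
lower speed is anchored expansion \cite{BLS,Vi}. This means that
$|\partial S|/|S|$ is bounded away from zero over finite connected sets
$S\ni o$, where $\partial S$ is the edge boundary. A graph without anchored
expansion is called {\it strongly amenable}. Sobieczky \cite{So} proved
strong amenability for products of certain percolation subtrees of regular
trees, under a symmetry condition on their growth. Kaimanovich and Sobieczky
\cite{KS1} noted that $G$ is amenable when the supports of $\nu_1$ and
$\nu_2$ meet and that it can be nonamenable otherwise, and they raised the
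problem of strong amenability for more general random horospheric products.
For Galton--Watson trees, the answer does not involve the growth rates. Let
$I_i$ be the convex hull of the support of $\nu_i$.

\begin{theorem}
\label{theo-iso}
Assume that $\nu_1,\nu_2$ have finite variance.\\
a) If $I_1\cap I_2=\emptyset$, then $G$ is nonamenable.\\
b) If $I_1\cap I_2\neq\emptyset$, then almost surely $G$ is an increasing
union of finite connected sets $S_k\ni o$ with $|\partial S_k|/|S_k|\to0$.
\end{theorem}

Part a) is elementary and is included for completeness. By part b), $G$ is
strongly amenable whenever both laws have support $\{2,3\}$, even if the
means differ. So Theorem \ref{theo-speed} cannot be obtained from anchored
expansion.

Section \ref{sec-mtp} describes how $\bP$ behaves when the root is moved.
Theorem \ref{theo-clt} is proved in Section \ref{sec-harm}, up to an estimate
on the corrector which occupies Section \ref{sec-corr}. Theorem
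\ref{theo-speed} and Corollary \ref{cor-liouville} are derived in Section
\ref{sec-ball} from a slowdown estimate, which is proved in Section
\ref{sec-slow}. Section \ref{sec-iso} contains the proof of Theorem
\ref{theo-iso}.

\section{Moving the root}
\label{sec-mtp}

For a vertex $x$ of either tree, let $x^{(j)}$ be its $j$-th ancestor,
$D_j(x)$ the set of its descendants $j$ generations later, and
$Z_j(x)=|D_j(x)|$. The {\it subtree of $x$} consists of $x$ and its
descendants. We drop the index $i$ in statements about a single tree.

A function of the trees and of some of their vertices is {\it equivariant}
if it is unchanged by isomorphisms that respect the parent maps. Such a
function may depend on differences of levels, but not on the position of the
roots. We identify a function $f$ of the pair of rooted trees with the
equivariant function $f(v)$, $v\in G$, obtained by placing the roots at the
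coordinates of $v$. Put $\rho=m_1/m_2$.

The next lemma is the size-biasing computation behind the reversing measure
of \cite[Lemma 2]{PZ}. For $\rho=1$, (\ref{eq-mtp}) is the invariance found
in \cite{KS1}.

\begin{lemma}
\label{lem-mtp}
For nonnegative equivariant functions $F$ of one vertex of a tree, and of two
vertices of $G$, respectively,
\begin{align}
E_{\IGW}\sum_{x\in D_j(o)}F(x)&=m^jE_{\IGW}F(o),\label{eq-shift}\\
\bE\sum_{v\in G}F(o,v)&=\bE\sum_{v\in G}\rho^{-H(v)}F(v,o).\label{eq-mtp}
\end{align}
\end{lemma}
{\bf Proof of Lemma \ref{lem-mtp}}
Bias $\IGW$ by $d_o/m$ and move the root to a uniformly chosen offspring. By
construction the result has law $\IGW$. This is (\ref{eq-shift}) for $j=1$,
and the general case follows by induction.

Next let $F$ be a function of two vertices $u,x$ of one tree, which vanishes
unless their last common ancestor is $u^{(a)}=x^{(b)}$. Two applications of
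(\ref{eq-shift}) give
$$m^aE\sum_xF(o,x)=E\sum_{u\in D_a(o)}\sum_{x\in D_b(o)}F(u,x)
=m^bE\sum_uF(u,o).$$
In the last sum $h(u)=a-b$. Summing over $a,b$, we get
$E\sum_xF(o,x)=E\sum_um^{-h(u)}F(u,o)$ for every $F\geq0$. Applying this in
each coordinate proves (\ref{eq-mtp}). \qed

We record two consequences. By (\ref{eq-mtp}), an equivariant property that
holds almost surely at $o$ holds almost surely at all vertices of $G$. By
(\ref{eq-shift}),
\begin{equation}
\label{eq-uniform}
\begin{array}{c}
\mbox{the subtree of $o^{(j)}$ has density $Z_j/m^j$ with respect to $\GW$,}\\
\mbox{and given this subtree, $o$ is uniform in $D_j(o^{(j)})$.}
\end{array}
\end{equation}

\begin{lemma}
\label{lem-erg}
If $f$ is equivariant and almost surely $f(v)=f(o)$ for all $v\in G$, then
$f(o)$ is $\bP$-almost surely constant.
\end{lemma}
{\bf Proof of Lemma \ref{lem-erg}}
By Fubini's theorem, it suffices to treat a bounded function $f$ on one tree
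with $f(x)=f(o)$ whenever $h(x)=0$. Let $f_r$ be the conditional expectation
of $f$ given the subtree of $o^{(r)}$ and the position of $o$ in it. Let
$A_n$ denote averaging over $D_n(o^{(n)})$. Then $A_nf=f(o)$, and $A_n$ is a
contraction of $L^1(\IGW)$ by (\ref{eq-shift}). For $n\geq r$,
$$A_nf_r=\frac{\sum_w\sum_{x\in D_r(w)}f_r(x)}{\sum_wZ_r(w)}\,,$$
where $w$ runs over $D_{n-r}(o^{(n)})$. The number of such $w$ tends to
infinity, and their subtrees, except that of $o^{(r)}$, are i.i.d.\ with law
$\GW$. By the law of large numbers and (\ref{eq-shift}),
$A_nf_r\to Ef_r=Ef$. Hence $E|f-Ef|\leq E|f-f_r|$, which tends to $0$ as
$r\to\infty$. \qed

We also need two deterministic facts. First, if
$a=-\min_{j\leq n}H(X_j)$ and $b=\max_{j\leq n}H(X_j)$, then
\begin{equation}
\label{eq-dist}
|H(X_n)|\leq\dist(o,X_n)\leq2(a+b)-|H(X_n)|.
\end{equation}
Indeed, the coordinates $x,y$ of $X_n$ lie in the subtrees of $o_1^{(a)}$ and
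$o_2^{(b)}$. If $H(X_n)\geq0$, go down from $o$ to height $-a$, then up to
height $b$ with the first coordinate passing through $x$, and then down to
$(x,y)$. The other case is symmetric. Paths of this form also show that $G$
is connected.

Second, for $x\in\T_1$ and $y\in\T_2$ with $h(x)+h(y)=-r<0$, define the
{\it tetrahedron}
$$\Delta(x,y)=\bigcup_{k=0}^rD_k(x)\times D_{r-k}(y)\subset G.$$
It is connected. The only edges leaving it go up from its top layer or down
from its bottom layer, so
\begin{equation}
\label{eq-bdry}
|\partial\Delta(x,y)|=Z_{r+1}(x)+Z_{r+1}(y).
\end{equation}

\section{Harmonic coordinates and proof of Theorem \ref{theo-clt}}
\label{sec-harm}

In this section and the next, $m_1=m_2=m$. The argument has three parts.
\begin{itemize}
\item Weighting $\bP$ by the degree of the root makes the walk reversible. An
orthogonal projection, as in \cite{KV,DFGW}, then gives a martingale $M_n$
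with stationary ergodic increments.
\item The variance of these increments is estimated with the martingale
limits $W_x=\lim_jZ_j(x)/m^j$. On a single tree these are the increments of
the harmonic coordinate of \cite{PZ}. On $G$ the products $W_xW_y$ need not
be the increments of any function, but they still form a flow.
\item The corrector $H(X_n)-M_n$ is shown to be negligible on almost every
graph; this is Proposition \ref{prop-corr}.
\end{itemize}

Let $d\pi=(\deg(o)/2m)\,d\bP$ and $\PP_\pi=\int P_G^o\,d\pi$. The measures
$\pi$ and $\bP$ have the same null sets.

\begin{lemma}
\label{lem-rev}
For nonnegative equivariant $\Phi$,
$$\EE_\pi\Phi(X_0,\ldots,X_n)=\EE_\pi\Phi(X_n,\ldots,X_0)
=\EE_\pi\Phi(X_1,\ldots,X_{n+1}).$$
If $\phi$ is equivariant and $\phi(X_0,X_1)$ is integrable, then
$n^{-1}\sum_{j<n}\phi(X_j,X_{j+1})$ converges almost surely to
$\EE_\pi\phi(X_0,X_1)$.
\end{lemma}
{\bf Proof of Lemma \ref{lem-rev}}
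For the first equality, apply (\ref{eq-mtp}) to
$$F(u,v)=\sum\Phi(v_0,\ldots,v_n)\prod_{0<j<n}\deg(v_j)^{-1},$$
the sum being over paths of length $n$ from $u$ to $v$. The second equality
follows by reversing a path of length $n+1$. So the environment seen from the
walker is a stationary reversible Markov chain. An invariant function of this
chain takes equal values at adjacent vertices, hence is constant by Lemma
\ref{lem-erg}. The chain is therefore ergodic. It remains so when each state
also records the last step, because the next transition does not depend on
that record. Birkhoff's theorem gives the last claim. \qed

A {\it form} is an equivariant function $c$ on oriented edges with
$c(u,v)=-c(v,u)$. Forms are given the inner product
$\langle c,c'\rangle=\EE_\pi[c(X_0,X_1)c'(X_0,X_1)]$, and functions the inner
product $(\cdot,\cdot)$ of $L^2(\pi)$. Both norms are written $\|\cdot\|$. Set
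$$\nabla f(u,v)=f(v)-f(u),\qquad\delta c(u)=E_G^u\,c(u,X_1),\qquad
Lf=-\delta\nabla f.$$
By Lemma \ref{lem-rev}, $L$ is self-adjoint and
\begin{equation}
\label{eq-parts}
\langle c,\nabla f\rangle=-2(\delta c,f),\qquad\|\nabla f\|^2=2(f,Lf).
\end{equation}

The height is not equivariant, but $dH(u,v)=H(v)-H(u)=\pm1$ is a form. Let
$\theta$ be its projection on the orthogonal complement of
$\{\nabla g:g\mbox{ bounded}\}$, and put $\sigma=\|\theta\|$. Then
\begin{equation}
\label{eq-theta}
\delta\theta=0,\qquad\sigma^2=\langle\theta,dH\rangle
=\inf_{g\ \rm bounded}\|dH-\nabla g\|^2\leq1.
\end{equation}
Consequently $M_n=\sum_{j<n}\theta(X_j,X_{j+1})$ is a martingale under
$P_G^o$, for almost every $G$.

\begin{lemma}
\label{lem-sigma}
The constant $\sigma$ satisfies (\ref{eq-sigma}).
\end{lemma}
{\bf Proof of Lemma \ref{lem-sigma}}
Every upward edge goes from $(x^*,y)$ to $(x,y^*)$ for a unique pair $x,y$.
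Write $c[x,y]$ for the value of a form $c$ on this edge. It is a function of
the two trees rooted at $x$ and $y$. By (\ref{eq-shift}), this identifies the
space of square integrable forms isometrically with $L^2(\bP)$, and $dH$
with the constant $1$. The equation $\delta c=0$ becomes
\begin{equation}
\label{eq-flow}
\sum_{x'\in D_1(x)}c[x',y]=\sum_{y'\in D_1(y)}c[x,y'].
\end{equation}

If $\eta_1,\eta_2<\infty$, then $W_{o_i}$ has mean $1$ and second moment
$\eta_i$. The form $c[x,y]=W_xW_y$ satisfies (\ref{eq-flow}), both sides
being $mW_xW_y$. So $c$ is orthogonal to gradients, and
$$1=\langle c,dH\rangle=\langle c,\theta\rangle\leq\sigma\sqrt{\eta_1\eta_2}.$$
This is the lower bound, which is trivial if some $\eta_i$ is infinite.

For the upper bound, let $\psi(x)$ be the integral of $\theta[x,o_2]$ over
$\T_2$. This is an equivariant function on $\T_1$ with $E\psi=\sigma^2$ and
$E\psi^2\leq\sigma^2$, where $E=E_{\IGW_1}$. Integrating (\ref{eq-flow}) and
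using (\ref{eq-shift}) for $\T_2$ gives
$\sum_{x'\in D_1(x)}\psi(x')=m\psi(x)$. Let $g(x)=\min(Z_r(x)/m^r,K)$. By
(\ref{eq-shift}) for $\T_1$,
$$E[\psi(o_1)g(o_1^{(k)})]=E[\psi g]\quad\mbox{for all }k.$$
For $k\geq l+r$, the variable $g(o_1^{(k)})$ is independent of the subtree of
$o_1^{(l)}$ with $o_1$ marked, and its mean is $E[gZ_r/m^r]\geq Eg^2$.
Approximating $\psi$ in $L^1$ by functions of these subtrees and letting
$k\to\infty$, we find
$$\sigma^2Eg^2\leq\sigma^2E[gZ_r/m^r]=E[\psi g]\leq\sigma(Eg^2)^{1/2}.$$
Thus $\sigma^2\leq1/Eg^2$. As $K\to\infty$ and then $r\to\infty$, we have
$Eg^2\to\eta_1$. The same argument applies to $\T_2$. \qed

The remaining ingredient is proved in Section \ref{sec-corr}.

\begin{proposition}
\label{prop-corr}
For $\bP$-almost every $G$ and every $\eps>0$,
$$\lim_{n\to\infty}P_G^o\Big(\max_{k\leq n}|H(X_k)-M_k|>\eps\sqrt n\Big)=0.$$
\end{proposition}

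\noindent{\bf Proof of Theorem \ref{theo-clt}}
Let $q_K(u)=E_G^u[\theta(u,X_1)^2;|\theta(u,X_1)|\geq K]$. By Lemma
\ref{lem-rev}, for almost every $G$ we have, $P_G^o$-almost surely and for
all integers $K\geq0$,
$$\frac1n\sum_{j<n}q_K(X_j)\to E_\pi q_K.$$
The limit is $\sigma^2$ for $K=0$ and tends to $0$ as $K\to\infty$. These are
the variance and Lindeberg conditions of the martingale invariance principle
\cite{He}. So $\{M_{\lfloor nt\rfloor}/\sqrt n\}_{t\geq0}$ converges in law
under $P_G^o$ to $\sigma$ times a Brownian motion. Proposition
\ref{prop-corr} and Lemma \ref{lem-sigma} complete the proof. \qed

\section{Proof of Proposition \ref{prop-corr}}
\label{sec-corr}

Quenched bounds on a corrector are usually obtained from heat kernel
estimates, as in \cite{BB}, or from a polynomial rate in the resolvent
approximation, as in \cite{DeL}. We have neither on $G$. Instead we combine
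the resolvent approximation of \cite{KV} and the forward and backward
martingales of \cite{LZ} with the boundedness of $dH$.

It is enough to prove the proposition along powers of $2$, and {\it in this
section $n$ always denotes a power of $2$}. Almost sure statements refer to
$\PP_\pi$, and $\F_j$ is generated by the trees and $X_0,\ldots,X_j$. For a
function $\phi$ of an oriented edge, write $\phi_j=\phi(X_j,X_{j+1})$ and
$S_n(\phi)=n^{-1}\sum_{j<n}\phi_j$.

Let $b=\delta(dH)$ be the local drift, and define
$$f_n=-(n^{-1}+L)^{-1}b,\qquad\theta_n=dH-\nabla f_n,$$
$$a_n^2=\|f_n\|^2/n,\qquad f_n^*=\max_{j\leq n}|f_n(X_j)|.$$
Then $|f_n|\leq n$ and $\delta\theta_n=-f_n/n$.

\begin{lemma}
\label{lem-res}
We have $\sum_na_n^2<\infty$, $\|\theta_n\|\leq1$, and
\begin{equation}
\label{eq-cacc}
\EE_\pi\big[(f_n(X_0)^2+f_n(X_1)^2)\,\theta_n(X_0,X_1)^2\big]\leq6na_n^2.
\end{equation}
\end{lemma}
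{\bf Proof of Lemma \ref{lem-res}}
By (\ref{eq-parts}),
$(b,f_n)^2\leq\frac12(f_n,Lf_n)\leq\frac12|(b,f_n)|$. Hence the spectral
measure $\mu$ of $L$ at $b$ satisfies $\int(n^{-1}+t)^{-1}\mu(dt)\leq1/2$
for all $n$, and so $\int t^{-1}\mu(dt)\leq1/2$. Since $n$ runs over powers
of $2$,
$$\sum_na_n^2=\int\sum_n\frac{nt}{(1+nt)^2}\,\frac{\mu(dt)}t\leq2.$$
Next, $\langle\theta_n,\nabla f_n\rangle=2a_n^2\geq0$. So
$\|\theta_n\|^2\leq\langle\theta_n,dH\rangle\leq\|\theta_n\|$.

In the same way $\langle\theta_n,\nabla(f_n^3)\rangle\geq0$. We have
$\nabla(f_n^3)=w\,(dH-\theta_n)$, where
$w(u,v)=f_n(u)^2+f_n(u)f_n(v)+f_n(v)^2\geq0$. Therefore
$\EE_\pi[w\theta_n^2]\leq\EE_\pi[w|\theta_n|]$, and the Cauchy--Schwarz
inequality gives $\EE_\pi[w\theta_n^2]\leq\EE_\pi w$. As $w$ lies between
$\frac12$ and $\frac32$ times $f_n(u)^2+f_n(v)^2$, this proves
(\ref{eq-cacc}). \qed

\begin{lemma}
\label{lem-max}
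There is an absolute constant $C$ such that, for $0<\eps\leq1$,
$$\PP_\pi(f_n^*\geq\eps\sqrt n)\leq Ca_n^2\eps^{-4}.$$
In particular, $f_n^*/\sqrt n\to0$ almost surely.
\end{lemma}
{\bf Proof of Lemma \ref{lem-max}}
For bounded $g$ and $c=\nabla g$,
\begin{align*}
2(g(X_k)-g(X_0))={}&\sum_{j<k}(c_j-\delta c(X_j))
-\sum_{j<k}(-c_j-\delta c(X_{j+1}))\\
&+\delta c(X_0)-\delta c(X_k).
\end{align*}
The terms of the first sum are martingale differences. Those of the second
are martingale differences for the reversed path $X_n,\ldots,X_0$. Doob's
inequality and the bound
$\EE_\pi\max_{k\leq n}\delta c(X_k)^2\leq(n+1)\|c\|^2$ give
$$\EE_\pi\max_{k\leq n}g(X_k)^2\leq C(\|g\|^2+n\|\nabla g\|^2).$$
Take $g=\min(f_n^2,\eps^2n)$. Then $\|g\|^2\leq n^2a_n^2$. Also
$$|\nabla g(u,v)|\leq|f_n(u)+f_n(v)|\,(1+|\theta_n(u,v)|),$$
so $\|\nabla g\|^2\leq32na_n^2$ by (\ref{eq-cacc}). Markov's inequality
yields the bound, and the Borel--Cantelli lemma yields the last claim. \qed

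The main step is to show that $\theta_n$ is close to $\theta$ along the first
$n$ steps of almost every path. It rests on a pathwise analogue of the
div--curl lemma \cite{Mu}: the product of a gradient with a nearly
divergence free form averages to zero.

\begin{lemma}
\label{lem-divcurl}
Almost surely,
$$S_n\big((\theta_n-\theta)^2\big)\to0\qquad\mbox{and}\qquad
\limsup_n\frac1n\sum_{j<n}\EE_\pi\big((\theta_n)_j^2\mid\F_j\big)\leq1.$$
\end{lemma}
{\bf Proof of Lemma \ref{lem-divcurl}}
For a form $c$ and a function $F$, let
$$A(F,c)=\sum_{j<n}F(X_j)(c_j-\delta c(X_j)),$$
and let $B(F,c)$ be the same expression for the reversed path. The two have
the same law, and direct computation gives
\begin{equation}
\label{eq-dc}
nS_n(c\nabla F)=-A(F,c)-B(F,c)
-\sum_{j<n}\big[(F\delta c)(X_j)+(F\delta c)(X_{j+1})\big].
\end{equation}

We first take $c=\theta_n$ and $F=f_n-g$, with $g$ bounded and fixed. The
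terms of $A$ are orthogonal, so by Lemma \ref{lem-res},
$$\EE_\pi(A/n)^2\leq C(a_n^2+\|g\|_\infty^2/n).$$
This is summable. Hence $A/n$ and $B/n$ tend to $0$ almost surely. The last
sum in (\ref{eq-dc}) is bounded in absolute value by
$2(f_n^*+\|g\|_\infty)f_n^*=o(n)$. Thus
\begin{equation}
\label{eq-dc1}
S_n\big(\theta_n\nabla(f_n-g)\big)\to0\quad\mbox{a.s.}
\end{equation}
Now $\theta_n^2=\theta_n(dH-\nabla g)-\theta_n\nabla(f_n-g)$. By the
Cauchy--Schwarz inequality and Lemma \ref{lem-rev},
$\limsup S_n(\theta_n^2)\leq\|dH-\nabla g\|^2$. Using a minimizing sequence
in (\ref{eq-theta}), we get
\begin{equation}
\label{eq-up}
\limsup_nS_n(\theta_n^2)\leq\sigma^2\quad\mbox{a.s.}
\end{equation}

If each term of $S_n(\theta_n\nabla f_n)$ is replaced by its conditional
expectation given $\F_j$, the error has second moment at most $12a_n^2$, by
(\ref{eq-cacc}). So (\ref{eq-dc1}) with $g=0$ remains true after this
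replacement. Since $\theta_n^2\leq1-2\theta_n\nabla f_n$, the second
assertion of the lemma follows.

We next claim that
\begin{equation}
\label{eq-dc2}
S_n(\theta\nabla f_n)\to0\quad\mbox{a.s.}
\end{equation}
There is no analogue of (\ref{eq-cacc}) for $\theta$, so we split $f_n$
according to its size. For $\eps\in\{1,\frac12,\frac14,\ldots\}$ let
$$F_\eps=f_n\one\{\eps\sqrt n/2<|f_n|\leq\eps\sqrt n\}.$$
Put $q(u)=E_G^u\theta(u,X_1)^2$ and
$V_n=\sum_{j<n}\theta_j^2+\sum_{j\leq n}q(X_j)$. Note that $V_n$ is unchanged
by reversal of the path, and that $V_n=O(n)$ almost surely.

For all real $s$ we have $e^{s-s^2}\leq1+s+s^2$. Hence, as in \cite{De}, for
every real $t$,
$$Y_k=\exp\Big(t\sum_{j<k}F_\eps(X_j)\theta_j
-t^2\sum_{j<k}F_\eps(X_j)^2(\theta_j^2+q(X_j))\Big)$$
is a supermartingale. It equals $1$ at the first time $\tau$ with
$F_\eps(X_\tau)\neq0$, so $\EE_\pi[Y_n;\tau<n]\leq\PP_\pi(\tau<n)$. Take
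$t=\pm\eps^{-3/2}/n$. If $\pm A(F_\eps,\theta)>\sqrt\eps\,(n+V_n)$, then
$\tau<n$ and
$$\log Y_n>\frac{n+V_n}{\eps n}-\frac{V_n}{\eps n}=\frac1\eps.$$
By Lemma \ref{lem-max},
$$\PP_\pi\big(|A(F_\eps,\theta)|>\sqrt\eps\,(n+V_n)\big)
\leq Ce^{-1/\eps}\eps^{-4}a_n^2.$$
This is summable over $\eps$ and $n$ together. So almost surely, for all
large $n$, we have $f_n^*\leq\sqrt n$ and
$|A(F_\eps,\theta)|\leq\sqrt\eps\,(n+V_n)$ for every $\eps$. Only the values
$\eps<2f_n^*/\sqrt n$ contribute to $A(f_n,\theta)$, and therefore
$$|A(f_n,\theta)|\leq C(f_n^*/\sqrt n)^{1/2}(n+V_n)=o(n).$$
The same estimates hold for $B$. As $\delta\theta=0$, (\ref{eq-dc}) now gives
(\ref{eq-dc2}).

By (\ref{eq-dc2}), Lemma \ref{lem-rev} and (\ref{eq-theta}), both
$S_n(\theta\theta_n)$ and $S_n(\theta^2)$ tend to $\sigma^2$. Expanding the
square and using (\ref{eq-up}) proves the first assertion. \qed

\noindent{\bf Proof of Proposition \ref{prop-corr}}
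Let $c=\theta_n-\theta$ and $N_k=\sum_{j<k}(c_j-\delta c(X_j))$. Since
$\delta c=-f_n/n$,
$$H(X_k)-M_k=N_k+f_n(X_k)-f_n(X_0)-\frac1n\sum_{j<k}f_n(X_j).$$
For $k\leq n$, the last three terms contribute at most $3f_n^*$.

Fix a graph $G$ for which the almost sure conclusions of Lemmas
\ref{lem-max} and \ref{lem-divcurl}, and the ergodic theorem for $q$, hold
$P_G^o$-almost surely. Under $P_G^o$, the martingale $N$ has quadratic
variation $[N]_n=o(n)$ almost surely. Its predictable quadratic variation at
time $n$ is at most $5n$ for all large $n$.

Let $N'$ be $N$ stopped just before its predictable variation would exceed
$5n$. Then $N'=N$ on $[0,n]$ with probability tending to $1$. The variables
$[N']_n/n$ tend to $0$ and have mean at most $5$, so their square roots tend
to $0$ in $L^1$. By the Burkholder--Davis--Gundy inequality,
$$E_G^o\max_{k\leq n}|N_k'|\leq CE_G^o[N']_n^{1/2}=o(\sqrt n).$$
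The proposition follows. \qed

\section{The ballistic case}
\label{sec-ball}

We now work under the assumptions of Theorem \ref{theo-speed}. The measure
$\pi$ has no stationary analogue in our argument. We use regeneration times,
as in \cite{LPP,SZ}, and control them with the following estimate, which is
proved in Section \ref{sec-slow}.

\begin{proposition}
\label{prop-slow}
For every $p<\infty$, we have $\PP(H(X_n)\leq\sqrt n)=O(n^{-p})$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{theo-speed}}
Write $H_n=H(X_n)$ and $T_k=\min\{n:H_n=k\}$. By Proposition
\ref{prop-slow}, $H_n\to\infty$ almost surely. It follows that
\begin{equation}
\label{eq-escape}
\PP(T_{-1}=\infty)>0.
\end{equation}
Otherwise, on almost every $G$, the walk started from any vertex would almost
surely reach a lower height, and we would have $\inf_nH_n=-\infty$.

Let $\widehat\PP$ have density $d_{o_2}/m_2$ with respect to $\PP$. The
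density is positive and square integrable, so Proposition \ref{prop-slow}
and (\ref{eq-escape}) hold for $\widehat\PP$ too. Under either measure, we
claim the following renewal property.

\smallskip
(R) {\it For $k\geq1$, the process $\{H_{T_k+j}-k\}_{j\geq0}$, stopped when it
hits $-1$, is independent of $\{H_j\}_{j\leq T_k}$. Its law is that of
$\{H_{j\wedge T_{-1}}\}_{j\geq0}$ under $\widehat\PP$.}
\smallskip

Indeed, $X_{T_k}=(x,o_2^{(k)})$ for some $x$. The steps up to time $T_k$
depend only on the offspring numbers of $\T_1$ at levels less than $k$, and
on the subtree of $o_2^{(k-1)}$. The subsequent heights, until the first
return to $k-1$, depend only on the subtree of $x$, and on the offspring
numbers of $\T_2$ at levels at most $-k$. The latter data are independent of
the former and of the path up to $T_k$. Seen from $X_{T_k}$, they have the law
they have at $o$, except that the offspring number of the second coordinate
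is size-biased. This proves (R).

Let $\tau_1<\tau_2<\cdots$ be those times $T_k$, $k\geq1$, after which the
height never drops below $k$. To find $\tau_1$, first try $k=1$. If the
height drops below $k$ after $T_k$, try next the lowest positive level not
reached before that drop, and so on. By (R), each trial succeeds with
conditional probability $\widehat\PP(T_{-1}=\infty)>0$. A failed trial raises
the level by an independent amount, which is stochastically bounded by
$T_{-1}$ under $\widehat\PP(\cdot\mid T_{-1}<\infty)$. This variable has all
moments, because $\widehat\PP(T_{-1}=n)\leq\widehat\PP(H_n\leq\sqrt n)$. Hence
$H_{\tau_1}$ has all moments under both measures. So does $\tau_1$, since
$$\{\tau_1>n\}\subset\{H_{\tau_1}>\sqrt n\}\cup\{H_n\leq\sqrt n\}.$$

The event $\{\tau_i=T_k\}$ is the intersection of an event determined by
$\{H_j\}_{j\leq T_k}$ with the event that the height never drops below $k$
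afterwards. So (R) shows that the height paths between consecutive times
$\tau_i$, shifted to start at $0$, are i.i.d. Their law is that of
$\{H_j\}_{j\leq\tau_1}$ under $\widehat\PP(\cdot\mid T_{-1}=\infty)$. The law of
large numbers gives
$$\frac{H_n}n\to\mathtt v=
\frac{\EE(H_{\tau_2}-H_{\tau_1})}{\EE(\tau_2-\tau_1)}>0,$$
and (\ref{eq-dist}) gives the same limit for $\dist(o,X_n)/n$.

The invariance principle follows from Donsker's theorem for the i.i.d.\
variables $H_{\tau_{i+1}}-H_{\tau_i}-\mathtt v(\tau_{i+1}-\tau_i)$, by the usual
time change; see the proof of \cite[Theorem 4.1]{Sz}. These variables are not
identically zero, because the blocks with heights $0,1$ and $0,1,0,1,2$ both
have positive probability. \qed

We have not determined the optimal moment condition in Theorem
\ref{theo-speed}, but some condition is needed. If $\T_1$ is regular, the
number of visits of the second coordinate to $o_2^{(k)}$ before $T_{k+1}$ is
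geometric with mean $1+d_{o_2^{(k)}}/m_1$. Under $\PP$ these numbers are
i.i.d.\ for $k\geq1$. If $\nu_2$ has infinite variance their mean is
infinite, and then $T_k/k\to\infty$.

\medskip
\noindent{\bf Proof of Corollary \ref{cor-liouville}}
Suppose $m_1>m_2$. Call $v$ {\it open} if the walk from $v$ has positive
probability of never going below $H(v)$. Whether $(x,o_2)$ is open depends
only on $\T_2$ and on the subtree of $x$. By (\ref{eq-escape}) and conditional
independence given $\T_2$, with positive probability $o_1$ has a sibling $x$
such that both $o$ and $(x,o_2)$ are open. On this event, let $u(v)$ be the
$P_G^v$-probability that the first coordinate eventually stays in the subtree
of $o_1$. Then $u$ is harmonic, $u(o)>0$ and $u(x,o_2)<1$. By L\'evy's
zero--one law $u(X_n)$ tends to $0$ or $1$, so $u$ is not constant. By Lemma
\ref{lem-erg}, $G$ is almost surely not Liouville. The case $m_1<m_2$ is
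symmetric.

Suppose $m_1=m_2$, and let $p_n$ be the $n$-step transition probabilities.
The entropy criterion \cite[Theorem 3.2]{BC} states that a stationary random
graph with $E\log\deg(o)<\infty$ is almost surely Liouville if the mean of
$-n^{-1}\log p_n(o,X_n)$ tends to $0$. We apply it under $\PP_\pi$. These
variables are bounded by $n^{-1}\sum_{j<n}\log\deg(X_j)$, so they are
uniformly integrable, and it suffices to show that they tend to $0$ in
probability.

Since the variances are finite, the ball of radius $r$ about $o$ has
$\bP$-expected size at most $C^{r+1}$. Thus for $\gamma>0$ and small $\eps$,
$$\PP\big(p_n(o,X_n)\leq e^{-\gamma n},\ \dist(o,X_n)\leq\eps n\big)
\leq e^{-\gamma n}C^{\eps n+1}\to0.$$
Finally, $\dist(o,X_n)/n\to0$ in probability by Theorem \ref{theo-clt} and
(\ref{eq-dist}). \qed

\section{Proof of Proposition \ref{prop-slow}}
\label{sec-slow}

By Theorem \ref{theo-iso}, $G$ need not have a spectral gap. We show that a
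gap appears after deleting vertices which the walk is unlikely to meet in
$n$ steps. Averaging over the starting point then turns the gap into a bound
on the height.

Fix $m_2<\lambda<\Lambda<m_1$. Call $z\in\T_1$ {\it conducting} if its subtree
carries a unit flow $\varphi$ from $z$ to infinity with
$$\sum_{i\geq1}\Lambda^i\sum_{u\in D_i(z)}\varphi(u)^2\leq M.$$
Here $\varphi(u)$ is the flow into $u$. For $\Lambda<m_1$, the
$\Lambda$-biased walk on a $\GW_1$ tree is almost surely transient
\cite{Ly}, so there is a unit flow for which this sum is finite. The
probability $\beta$ that the root is not conducting therefore tends to $0$
as $M\to\infty$.

Call a vertex of $\T_1$ {\it blocked} if none of its offspring is conducting.
Let $\mathcal C(z)$ consist of $z$ and those descendants $x$ of $z$ for which
the path from $x$ to $z$, with $z$ excluded, contains only blocked vertices.
For $z\in\T_1$ and $w\in\T_2$ put
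$$\xi_1(z)=d_z+|\mathcal C(z)|,\qquad
\xi_2(w)=\sup_{j\geq0}\lambda^{-j}Z_j(w).$$
Both are functions of the corresponding subtrees.

\begin{lemma}
\label{lem-xi}
If $M$ is large enough, then $\xi_i(o_i)$ has moments of all orders under
$\GW_i$, for $i=1,2$.
\end{lemma}
{\bf Proof of Lemma \ref{lem-xi}}
The martingale $Z_j/m_2^j$ is bounded in every $L^p$, because $\nu_2$ has all
moments. So $E\xi_2^p\leq C_p\sum_j(m_2/\lambda)^{jp}<\infty$.

For $\xi_1$, it suffices to show that the cluster of blocked vertices at the
root has an exponential tail, since $|\mathcal C(o_1)|-1$ is a sum of $d_{o_1}$
independent copies of its size. If the cluster has at least $s$ vertices, it
contains a connected set $t\ni o_1$ of exactly $s$ vertices. Let $t^+$ be the
set of offspring of vertices of $t$ that are not in $t$. No vertex of $t^+$ is
conducting. Given the offspring numbers in $t$, the subtrees at $t^+$ are
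independent $\GW_1$ trees. So the probability in question is at most
$E\sum_{|t|=s}\beta^{|t^+|}$.

Let $g$ be the generating function of $\nu_1$. Since $g(1/2)<1/2$, we can
choose $\alpha\in(g(1/2),1/2)$, and then $M$ with $\beta\leq1/2-\alpha$. Set
$\kappa=\alpha/g(1/2)>1$ and
$\Psi_l=E\sum_t\kappa^{|t|}\beta^{|t^+|}$, where $t$ is restricted to the first
$l$ generations. Then $\Psi_0=0$ and $\Psi_{l+1}=\kappa g(\beta+\Psi_l)$, so
$\Psi_l\leq\alpha$ for all $l$ by induction. The probability is thus at most
$\kappa^{-s}$. \qed

Fix such an $M$. Given $n$, set
$$r=n^{1/7},\qquad\Delta=\Delta(o_1^{(n)},o_2^{(n)}).$$
The walk stays in $\Delta$ up to time $n$. Call a vertex of $\T_i$
{\it defective} if $\xi_i>r$ there. Let $U$ be the set of $(x,y)\in\Delta$ such
that there is no defective vertex on the path from $x$ to $o_1^{(n)}$ or on
the path from $y$ to $o_2^{(n)}$, endpoints included. Degrees in $U$ are at
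most $(1+\lambda)r$.

\begin{lemma}
\label{lem-stay}
For every $p$, we have
$\PP(X_j\notin U\mbox{ for some }j\leq n)=O(n^{-p})$.
\end{lemma}
{\bf Proof of Lemma \ref{lem-stay}}
Let $e_i=\GW_i(\xi_i>r)$, which decays faster than any power of $n$. Each
coordinate of the walk moves between neighbors in its tree. So every ancestor
of its current position is either on the ray or has already been visited.
When a vertex off the ray is first visited, its subtree is independent of
the past and has law $\GW_i$. The probability of visiting such a vertex that
is defective by time $n$ is therefore at most $ne_i$. By (\ref{eq-uniform})
and the Cauchy--Schwarz inequality, each of $o_i,\ldots,o_i^{(n)}$ is defective
with probability at most $(\eta_ie_i)^{1/2}$. \qed

\begin{lemma}
\label{lem-hardy}
There is a deterministic constant $C$, independent of $n$, such that every
function $f$ on $G$ that vanishes outside $\Delta$ satisfies
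$$\sum_{v\in U}f(v)^2\leq Cr^2\sum_e|\nabla f(e)|^2.$$
\end{lemma}
{\bf Proof of Lemma \ref{lem-hardy}}
From each $v=(x,y)\in U$ we run a path in two stages, and stop it when it
leaves $\Delta$.

In the first stage, the path steps down as long as its first coordinate is
blocked, the second coordinate moving to an arbitrary offspring. Say this
takes $J$ steps. It then takes one step up, the first coordinate moving to a
conducting offspring $z$ of $x^{(J)}$. Each edge of this stage starts at a
vertex $(x^{(j)},w)\in\Delta$ for which $x^{(j)}$ is not defective,
$\mathcal C(x^{(j)})$ contains $x,\ldots,x^{(j)}$, and $y=w^{(j)}$. So the stage
has at most $r$ edges. Moreover, a given vertex arises in this way from at
most $r$ points $v$, and a given edge from at most $2r$.

In the second stage the path goes up, its first coordinate following a random
line of descent from $z$ that passes through $u$ with probability
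$\varphi(u)$. For $u\in D_i(z)$, let $e(v,u)$ be the edge by which the first
coordinate would enter $u$. Sum $\nabla f$ along the path, average, and apply
the Cauchy--Schwarz inequality to get
$$f(v)^2\leq2r\sum_{e\ \rm in\ first\ stage}|\nabla f(e)|^2
+2M\sum_{i\geq1}\Lambda^{-i}\sum_{u\in D_i(z)}|\nabla f(e(v,u))|^2.$$
The second sum is absent if the path is stopped in the first stage, and it
includes only edges whose lower endpoint lies in $\Delta$.

Fix $i$ and an edge $e$ from $(u^*,w)\in\Delta$ to $(u,w^*)$. We count the
points $v$ for which $e$ occurs with index $i$. Since $z=u^{(i)}$ and
$x\in\mathcal C(z^*)$, with $z^*$ not defective, there are at most $r$ choices
of $x$, and $x$ determines $J$. If $i\leq J$, then $y=w^{(J-i)}$. If $i>J$, then
$y\in D_{i-J}(w)$ and $w$ is not defective, which leaves at most $r\lambda^i$
choices. After summing over $v$, the coefficient of $|\nabla f(e)|^2$ is thus
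at most $4r^2+2Mr^2\sum_i(\lambda/\Lambda)^i$. \qed

\noindent{\bf Proof of Proposition \ref{prop-slow}}
Let $Q$ be the transition matrix of the walk killed on leaving $U$. It is
self-adjoint on $\ell^2(U,\deg)$ and has nonnegative entries, so its norm is
its largest eigenvalue. By Lemma \ref{lem-hardy} and the bound on degrees,
$\|Q\|\leq1-c/r^3$.

Let $\Delta_k$ be the part of $\Delta$ at height $k$, and let
$\Sigma=\bigcup_{k\leq\sqrt n}\Delta_k$. The matrix $Q$ and these sets are
determined by the subtrees of $o_1^{(n)}$ and $o_2^{(n)}$. Given these subtrees,
$o$ is uniform in $\Delta_0$, by (\ref{eq-uniform}). Hence
\begin{align*}
&\PP\big(H(X_n)\leq\sqrt n,\ X_0,\ldots,X_n\in U\big)\\
&\qquad=\bE\,\frac1{|\Delta_0|}\sum_{v\in\Delta_0\cap U}Q^n\one_{\Sigma\cap U}(v)
\leq Cr\,e^{-cn/r^3}\,\bE\Big(\frac{|\Sigma|}{|\Delta_0|}\Big)^{1/2}.
\end{align*}
For $|k|\leq n$ we have $|\Delta_k|=Z_{n+k}(o_1^{(n)})Z_{n-k}(o_2^{(n)})$, and
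(\ref{eq-uniform}) gives $\bE(|\Delta_k|/|\Delta_0|)=\rho^k$. The last display
is therefore at most $Cr\,e^{-cn^{4/7}}\rho^{\sqrt n/2}$. Together with Lemma
\ref{lem-stay}, this proves the proposition. \qed

\section{F{\o}lner sets: proof of Theorem \ref{theo-iso}}
\label{sec-iso}

{\bf Proof of Theorem \ref{theo-iso}}
a) By symmetry we may assume that $I_1$ lies to the right of $I_2$. Then
$d_x-d_y\geq1$ at every vertex $(x,y)$. When $d_x-d_y$ is summed over a finite
set $S$, the edges inside $S$ cancel. Hence $|S|\leq|\partial S|$.

b) We find a tetrahedron whose layers all have about the same size, and join
it to $o$ by a path whose length is of the order of one layer. Constants
below do not depend on $r$.

As $m_1,m_2>1$, the interval $I_1\cap I_2$ contains an integer $q\geq2$.
Consider either tree, and choose $a\leq q\leq b$ in the support of its
offspring law. Define $N_0=1$ and $N_{k+1}=e_kN_k$, where $e_k=b$ if
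$N_k\leq q^k$ and $e_k=a$ otherwise. Then $a/q\leq N_k/q^k\leq b/q$ for all
$k$. Fix $K\geq b$ with $\bar m=E[\nu;\nu\leq K]>1$, and call a vertex
{\it light} if it has at most $K$ offspring.

Call $x$ {\it special} if every vertex of $D_k(x)$ has exactly $e_k$ offspring
for $0\leq k\leq r$, and $x$ has an infinite line of descent made of light
vertices. The first condition concerns $O(q^r)$ vertices. Given it, the
second has probability bounded below, since $\bar m>1$. So the root of a
$\GW$ tree is special with probability at least $e^{-Cq^r}$.

Let $\ell=Aq^r$, with $A$ a large integer, and let $s\in\{0,r\}$. A
{\it candidate} is a vertex at level $-s$ whose ancestral line joins the ray
at some $o^{(j)}$ with $\ell\leq j\leq2\ell$, and whose ancestors off the ray
are all light. Keeping only the offspring of light vertices gives a
supercritical branching process with bounded offspring and mean $\bar m$.
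Hence each such $j$ independently supplies at least $c\bar m^{\ell/2}$
candidates with probability at least $c$. The set of candidates is determined
by offspring numbers at levels less than $-s$, so their subtrees are
independent with law $\GW$. The probability that no candidate is special is
thus at most
$$(1-c)^\ell+\exp\big(-c\bar m^{\ell/2}e^{-Cq^r}\big).$$
For large $A$ this tends to $0$ as $r\to\infty$.

So almost surely, for infinitely many $r$, there are special candidates
$x\in\T_1$ at level $0$ and $y\in\T_2$ at level $-r$. By (\ref{eq-bdry}),
$$|\Delta(x,y)|\geq crq^r,\qquad|\partial\Delta(x,y)|\leq Cq^r.$$
Let the ancestral lines of $x$ and $y$ join the rays at $o_1^{(j_1)}$ and
$o_2^{(j_2)}$. We connect $o$ to $\Delta(x,y)$ in three moves.
\begin{itemize}
\item Go down to height $-j_1$. The second coordinate follows a line of
descent from $o_2$ that is chosen once and for all, by picking offspring
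uniformly.
\item Go up to height $j_2$. The first coordinate descends to $x$ and then
follows its light line.
\item Go down to height $r$, the second coordinate descending to $y$. The path
ends in the top layer of $\Delta(x,y)$.
\end{itemize}
The path has $O(\ell)$ vertices, and uses each tree vertex at most three
times. Every tree vertex it uses is light, or is within distance $2\ell$ of
the root along one of the two rays or along the fixed line of descent. The
offspring numbers along these three lines have finite mean, because
$\nu_1,\nu_2$ have finite variance. By the strong law of large numbers, the
sum of the degrees along the path is almost surely $O(\ell)=O(q^r)$.

The union $R_r$ of the path and the tetrahedron is therefore a connected set
containing $o$, with $|R_r|\to\infty$ and $|\partial R_r|/|R_r|=O(1/r)$. Finally,
put $S_0=\{o\}$ and let $S_k$ be the union of $S_{k-1}$, the ball of radius $k$
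about $o$, and a set $R_r$ with $r$ so large that
$|\partial S_k|/|S_k|\leq1/k$. \qed

\end{document}
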